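# A direct proof of the Hopf–Lax and duality formulas for ballistic transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton and Ghoussoub expressed the stochastic ballistic transport cost by a Hopf–Lax formula on Wasserstein space and by a Hamilton–Jacobi–Bellman dual problem. We give a short proof that uses no transport duality theorem. The duality comes from compactness and one separating hyperplane in $\mathbb R^n$. The same argument covers the deterministic problem. We also show that the attainment clause of the original theorem is false under first moments alone, and we prove it with the optimal moment exponent.

## 1. The theorem

Let $\mathcal P_r$ be the set of probability measures on $\mathbb R^d$ with finite $r$-th moment. Laws carry the weak topology. We write lsc and usc for lower and upper semicontinuous, and $K$ for a constant that may change. Put
$$f_*(v)=\inf_y\{\langle v,y\rangle-f(y)\},\qquad \underline W(\mu,\rho)=\inf\{\mathbb E\langle V,Y\rangle: V\sim\mu,\ Y\sim\rho\}.$$
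Inside an infimum, $\infty-\infty$ counts as $+\infty$.

The Lagrangian $L:[0,T]\times\mathbb R^d\times\mathbb R^d\to[0,\infty)$ satisfies:

- **(A1)** $L(t,x,p)$ is continuous, convex in $p$, and $|p|^2\le K(1+L(t,x,p))$.
- **(A2)** For each $\varepsilon>0$ there is $\eta>0$ such that $1+L(t,x,p)\le(1+\varepsilon)(1+L(t,y,p))$ whenever $|x-y|<\eta$.

After adding a constant to $L$, these follow from the hypotheses of the same names in [BG]. We do not need hypothesis (A3) of [BG], which bounds $L(t,x,0)$ and the derivatives of $L$.

Let $\mathcal A$ be the class of processes $X_t=X_0+\int_0^t\beta_s\,ds+W_t$, on any probability space, such that $\beta$ is progressively measurable and $W$ is a Brownian motion, both for the filtration of $X$. The *action* of $X$ is $I(X)=\mathbb E\int_0^TL(t,X_t,\beta_t)\,dt$. With $X$ ranging over $\mathcal A$, define
$$\begin{aligned}
C(\rho,\nu)&=\inf\{I(X):X_0\sim\rho,\ X_T\sim\nu\},\\
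B(\mu,\nu)&=\inf\{\mathbb E\langle V,X_0\rangle+I(X):V\sim\mu,\ X_T\sim\nu\},\\
\Psi_g(y)&=\sup\{\mathbb E g(X_T)-I(X):X_0=y\}.
\end{aligned}$$
Thus $B$ is the ballistic cost. The function $\Psi_g$ is the value at time $0$ of the variational solution, as defined in [BG], of
$$\partial_t\psi+\tfrac12\Delta\psi+H(t,x,\nabla\psi)=0,\qquad\psi(T,\cdot)=g,$$
where $H$ is the Legendre transform of $L$ in $p$.

**Theorem 1.** Assume (A1) and (A2).

**(a) Hopf–Lax formula.** For all probability measures $\mu,\nu$,
$$B(\mu,\nu)=\inf_\rho\{\underline W(\mu,\rho)+C(\rho,\nu)\}.$$
If $\nu\in\mathcal P_1$, the infimum may be restricted to $\rho\in\mathcal P_1$.

**(b) Duality.** If $\mu$ has compact support and $\nu\in\mathcal P_1$, then
$$B(\mu,\nu)=\sup_{g\text{ Lipschitz}}\Big\{\int g\,d\nu+\int(\Psi_g)_*\,d\mu\Big\},$$
whether or not this value is finite. It suffices to use the smooth functions
$$g_h(x)=h(x)-R\sqrt{1+|x|^2},\qquad h\in C_c^\infty,$$
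for any fixed $R\ge1+\max_{\operatorname{supp}\mu}|v|$.

**(c) Attainment.** If $\mu\in\mathcal P_2$ and $\nu\in\mathcal P_1$, the infimum in (a) is attained.

### Relation to the original statement

This is Theorem 4 of [BG]; numbers and quoted statements refer to the arXiv version. It differs from the printed statement in three places where that statement fails.

1. Attainment is asserted there for all $\mu\in\mathcal P_1$. Section 4 gives a counterexample that satisfies (A1)–(A3), has finite cost, and has $\mu\in\mathcal P_r$ for every $r<2$.
2. The notation paragraph of [BG] takes Lipschitz functions to be bounded. For bounded $g$, (A3) makes $\Psi_g$ bounded, so $(\Psi_g)_*(v)=-\infty$ for all $v\ne0$. Unbounded $g$ must therefore be allowed.
3. The restriction to $\rho\in\mathcal P_1$ needs $\nu\in\mathcal P_1$. Take $\mu=\delta_0$, and let $\nu$ be the time-$T$ law of Brownian motion with a Cauchy initial law. Under (A3), $B$ is finite, but $C(\rho,\nu)=\infty$ for all $\rho\in\mathcal P_1$ by (P2) below.

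### Earlier proofs and what is new

Ghoussoub [G] introduced the deterministic problem. The proof of the stochastic theorem in [BG] uses the Mikami–Thieullen duality theorem [MT], Kantorovich duality for $\underline W$, biconjugation on a space of measures, a mollification argument and a quantile estimate.

Bowles and Ghoussoub [BoG] treat such inf-convolutions abstractly on compact spaces, taking the dualities of the two factors as input. The theorem of [MT] was extended by Tan and Touzi [TT] and by Mikami [Mi]. The shortest route to it that I know is that of Backhoff-Veraguas and Pammer [BP]. It combines a compactness theorem for controlled processes with the duality theorem of weak transport (see [GRST, BPRS]).

The proof below keeps only the compactness, which it proves from scratch. Three steps replace the rest.

- The splitting $\langle V,X_0\rangle=\langle V,X_T\rangle+\langle V,X_0-X_T\rangle$ gives coercivity by Young's inequality.
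- Only the terminal constraint is dualized, and only finitely many smooth test functions are needed at a time. This removes the duality theorems for $C$ and $\underline W$, the biconjugation and the mollification.
- The function $(\Psi_g)_*$ is a countable infimum of affine functions. Finite mixtures of controls therefore suffice, and no measurable selection of controls is needed.

The techniques in Section 2 are standard; compare [MT, TT]. The separation step is the classical argument for Ky Fan's minimax theorem [F].

Parts (a) and (b) use only textbook analysis and probability. Part (c) also uses the following classical fact. See [Mc] for the inner product and [V, proof of Theorem 5.10, Steps 1–3] in general.

**Fact (M).** Let $b:\mathbb R^d\times\mathbb R^d\to\mathbb R$ be continuous, and let $\mu,\nu$ be probability measures. There are a coupling $(V,Z)$ of $\mu,\nu$ and functions $\varphi,\psi:\mathbb R^d\to[-\infty,\infty)$ such that
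$$\varphi=\inf_z\{b(\cdot,z)-\psi(z)\},\qquad \psi=\inf_v\{b(v,\cdot)-\varphi(v)\},\qquad \varphi(V)+\psi(Z)=b(V,Z)\ \text{ a.s.}$$

This is the existence of a cyclically monotone coupling and its Rockafellar potentials. It requires no moments.

## 2. Three properties of the action

Let $\mathcal C(Y,Z)$ be the infimum of $I(X)$ over those $X\in\mathcal A$ for which $(X_0,X_T)$ has the law of $(Y,Z)$. For Lipschitz $g$,
$$\Psi_g(y)=\sup\{\mathbb Eg(Z)-\mathcal C(y,Z):Z\text{ integrable}\}.\tag{1}$$
By (A2), $L(t,x,0)$ grows at most exponentially in $x$. Hence Brownian motion started at $y$ has finite action, and $\Psi_g>-\infty$.

**Lemma 2.** The following hold with $\delta=2$.

- **(P1)** $\mathcal C$ is a nonnegative, convex, lsc function of the law of $(Y,Z)$.
- **(P2)** $\mathbb E|Y-Z|^\delta\le K(1+\mathcal C(Y,Z))$.
- **(P3)** Let $g$ be Lipschitz and let $k\ge\Psi_g$ be Borel. If $Z$ is integrable and $\mathcal C(Y,Z)<\infty$, then $\mathbb Eg(Z)-\mathcal C(Y,Z)\le\mathbb Ek(Y)$.

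*Proof.* Call a pair $(U,W)$ of continuous processes a *control* if $W$ is a Brownian motion for the filtration of the pair. This means that $W_0=0$ and
$$\mathbb E\Big[F\cdot\big(e^{i\langle\xi,W_t-W_s\rangle}-e^{-|\xi|^2(t-s)/2}\big)\Big]=0\tag{2}$$
for all $s<t$, all $\xi$, and all bounded continuous functions $F$ of the two paths up to time $s$.

By (2), the laws of controls form a closed convex set. Countably many of the identities (2) imply the rest, and each remains true when $F$ is multiplied by a bounded function of $U_0$. So almost every conditional law of a control given $U_0$ is again the law of a control.

Put $X=U+W$. For paths $u,w$, let
$$A(u,w)=\int_0^TL(t,u_t+w_t,\dot u_t)\,dt$$
if $u\in H^1$, and let $A(u,w)=\infty$ otherwise.

*Controls give the same cost $\mathcal C$.* Each $X\in\mathcal A$ gives the control $(X-W,W)$, with $\mathbb EA=I(X)$. Conversely, take a control with $\mathbb EA<\infty$. Let $\beta$ be the conditional expectation of $\dot U$, under $dt\otimes\mathbb P$, given the progressive $\sigma$-field of $X$. Then
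$$X_t-X_0-\int_0^t\beta_s\,ds=W_t+\int_0^t(\dot U_s-\beta_s)\,ds$$
is a continuous martingale for the filtration of $X$, with the same quadratic covariation as $W$. By Lévy's theorem it is a Brownian motion. Thus $X\in\mathcal A$, and Jensen's inequality gives $I(X)\le\mathbb EA$.

*$A$ is lsc.* Let $(u^n,w^n)\to(u,w)$ uniformly, with $A(u^n,w^n)$ bounded. By (A1), $\dot u^n\to\dot u$ weakly in $L^2$. By (A2),
$$\int_0^T L(t,u+w,\dot u^n)\,dt\le A(u^n,w^n)+o(1).$$
The functional $p\mapsto\int L(t,u+w,p)\,dt$ on $L^2$ is convex, and it is strongly lsc by Fatou's lemma. It is therefore weakly lsc, and $A(u,w)\le\liminf A(u^n,w^n)$.

*Proof of (P1).* Convexity follows by mixing laws of controls. Consider a sequence of controls with tight initial laws and bounded $\mathbb EA$. Then $\mathbb E\int|\dot U|^2dt$ is bounded, so the sequence is tight by Markov's inequality and Arzelà–Ascoli. A subsequence converges in law to a control, and $\mathbb EA$ is lsc under this convergence. Applying this to almost optimal controls shows that $\mathcal C$ is lsc. It also shows that $C(\rho,\nu)$ is attained when finite.

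*Proof of (P2).* Use $|X_T-X_0|^2\le2T\int|\dot U|^2dt+2|W_T|^2$ and (A1).

*Proof of (P3).* Take a control with $\mathbb EA<\infty$ and the given endpoint law. Conditioning on $X_0=U_0$ gives
$$\mathbb E[g(X_T)-A\mid X_0]\le\Psi_g(X_0)\le k(X_0)\quad\text{a.s.}$$
Take expectations of the outer terms and optimize over the control. ∎

## 3. Proof of Theorem 1

A *triple* is a random vector $(V,Y,Z)$ in $(\mathbb R^d)^3$ with $V\sim\mu$. We identify it with its law.

### The Hopf–Lax formula

From the definitions,
$$B(\mu,\nu)\ \ge\inf_{\text{triples},\,Z\sim\nu}\{\mathbb E\langle V,Y\rangle+\mathcal C(Y,Z)\}\ \ge\ \inf_\rho\{\underline W(\mu,\rho)+C(\rho,\nu)\}.\tag{3}$$
Given a process from $\rho$ to $\nu$ and a coupling of $\mu$ with $\rho$, draw $V$ from the conditional law of that coupling given $X_0$. This shows that $B$ is at most the last expression, so both inequalities are equalities. If $\nu\in\mathcal P_1$ and $C(\rho,\nu)<\infty$, then $\rho\in\mathcal P_1$ by (P2). This proves (a).

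### Coercivity

The rest of the proof uses only (1), (3) and (P1)–(P3). It works for any $\delta>1$. Let $q=\delta/(\delta-1)$, so that $q=2$ in Theorem 1.

**Lemma 3.** Let $\mu\in\mathcal P_q$. On triples define
$$G=\mathcal C(Y,Z)+\mathbb E\langle V,Y-Z\rangle,$$
with $G=\infty$ when $\mathcal C=\infty$. Then $G$ is convex and lsc, and $G\ge a\,\mathbb E|Y-Z|^\delta-K$ for some $a>0$.

*Proof.* Convexity follows from (P1). Young's inequality and (P2) give $\mathbb E|V||Y-Z|\le\frac12\mathcal C+K$. Hence $G\ge\frac12\mathcal C-K$, and (P2) gives the stated bound.

Along a convergent sequence with $G$ bounded, $\|Y-Z\|_\delta$ is therefore bounded. For every event $E$,
$$\mathbb E\big[|V||Y-Z|1_E\big]\le\|V1_E\|_q\,\|Y-Z\|_\delta .$$
Since the law of $V$ is fixed, the variables $\langle V,Y-Z\rangle$ are uniformly integrable, and their expectations converge. Now use (P1). ∎

### Duality

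Let $\mu$ have compact support and let $\nu\in\mathcal P_1$.

**Step 1: the supremum is at most $B$.** Let $g$ be Lipschitz and put $f=(\Psi_g)_*$. This function is usc and lies below an affine function. We may assume that $\int f\,d\mu>-\infty$. The usc function $k=f_*$ satisfies $k\ge\Psi_g$ and $f(v)+k(y)\le\langle v,y\rangle$. For a triple with $Z\sim\nu$ and $\mathcal C<\infty$, (P3) gives
$$\int g\,d\nu-\mathcal C(Y,Z)\le\mathbb Ek(Y)\le\mathbb E\langle V,Y\rangle-\int f\,d\mu .$$
Rearrange and use (3).

**Step 2: removing the terminal constraint.** Fix a real number $m<B(\mu,\nu)$. For $h\in C_c^\infty$, define on *all* triples
$$J_h=G+\mathbb E[\langle V,Z\rangle-g_h(Z)]+\int g_h\,d\nu .$$
The integrand in the middle term is continuous and at least $|Z|-\|h\|_\infty$. By Lemma 3, $J_h$ is convex and lsc, and on each of its sublevel sets $\mathbb E|Z|$ and $\mathbb E|Y-Z|^\delta$ are bounded. The sublevel sets are therefore compact.

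If $Z\sim\nu$, then $J_h=\mathbb E\langle V,Y\rangle+\mathcal C(Y,Z)>m$. If $Z\not\sim\nu$, then $\sup_hJ_h=\infty$, because $C_c^\infty$ separates probability measures. So the compact sets $\{J_h\le m\}$ have empty intersection. Finitely many of them, indexed by $h_1,\dots,h_n$, already have empty intersection.

It follows that the nonempty convex set
$$\{s\in\mathbb R^n:\text{ some triple has }J_{h_i}\le s_i\text{ for all }i\}$$
misses $(-\infty,m)^n$. A separating hyperplane gives $\lambda_i\ge0$ with $\sum\lambda_i=1$ and $\sum\lambda_iJ_{h_i}\ge m$. Since $J_h$ is affine in $h$, the function $h=\sum\lambda_ih_i$ satisfies $J_h\ge m$. With $g=g_h$, this says that
$$m\le\int g\,d\nu+\mathbb E\langle V,Y\rangle+\mathcal C(Y,Z)-\mathbb Eg(Z)\tag{4}$$
for every triple with $Z$ integrable and $\mathcal C(Y,Z)<\infty$.

**Step 3: testing with finite mixtures.** By (1), $(\Psi_g)_*$ is the infimum of the affine functions
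$$\ell(v)=\langle v,y\rangle+\mathcal C(y,Z)-\mathbb Eg(Z),$$
where $y\in\mathbb R^d$, $Z$ is integrable and $\mathcal C(y,Z)<\infty$. Their coefficients form a subset of $\mathbb R^{d+1}$, and a sequence dense in this subset has the same infimum. Let $\ell_j$ be such a sequence, given by pairs $(y_j,Z_j)$.

Fix $N$, and let $j(v)$ be the first index minimizing $\ell_j(v)$ among $j\le N$. Take $V\sim\mu$ independent of the $Z_j$, and apply (4) to the triple $(V,y_{j(V)},Z_{j(V)})$. By convexity of $\mathcal C$,
$$m\le\int g\,d\nu+\int\min_{j\le N}\ell_j\,d\mu .$$
As $N\to\infty$, the last integral decreases to $\int(\Psi_g)_*\,d\mu$. Since $m<B(\mu,\nu)$ was arbitrary, (b) follows.

### Attainment

Let $\mu\in\mathcal P_q$ and $\nu\in\mathcal P_1$. If $B=\infty$, every $\rho$ is optimal, so assume $B<\infty$. Take $\varphi,\psi$ from (M) for the inner product. Each is usc and lies below an affine function, so
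$$w=\int\varphi\,d\mu+\int\psi\,d\nu\in[-\infty,\infty)$$
is well defined.

Suppose that $w$ is finite. A triple with $Z\sim\nu$ has cost
$$G+\mathbb E[\langle V,Z\rangle-\varphi(V)-\psi(Z)]+w .$$
The integrand is nonnegative and lsc. By Lemma 3, this cost is lsc with compact sublevel sets, so it has a minimizer. By (3), the law of its component $Y$ is optimal in (a).

Suppose that $w=-\infty$. Take any $(Y,Z)$ with $Z\sim\nu$ and $\mathcal C(Y,Z)<\infty$, and couple $V$ to $Z$ as in (M). Then $G$ is finite and $\mathbb E\langle V,Z\rangle=-\infty$. So the law of $Y$ attains the value $-\infty$.

This completes the proof of Theorem 1. ∎

## 4. The exponent in (c) is optimal

The attainment proof in [BG] uses the inequality $\underline W(\mu,\rho)\ge-\int|v|\,d\mu\int|y|\,d\rho$. That bound holds for the product coupling, but not for the infimum over couplings. The conclusion itself can fail.

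**Proposition 4.** Let $d=T=1$ and $\nu=N(0,1)$. There are a convex $C^1$ Lagrangian $L=L(p)\ge p^2/2$ and a measure $\mu\in\bigcap_{r<2}\mathcal P_r$ for which the infimum in (a) is finite and is not attained.

Such an $L$ satisfies all of (A0)–(A3) of [BG].

*Proof.* For $n\ge1$ put $a_n=2^{n^2}$, $u_n=n^4a_n$ and $v_n=u_n+n^2a_n$. Let $\mu\{v_n\}=\kappa n^{-6}a_n^{-2}$, where $\kappa$ normalizes the mass. Then $\mu\in\mathcal P_r$ for all $r<2$. Let $L$ be even, with $L(0)=0$ and
$$L'(p)=p+\sum_n u_n\min(p/a_n,1)^2\qquad(p\ge0).$$
Integration gives $L(p)\ge p^2/2+u_n(|p|-a_n)$ for every $n$. Also $L'(p)/p^2$ decreases on $(0,\infty)$, so $pL'(p)\le3L(p)$ and $L'(2p)\le4L'(p)$ there.

For large $n$ and all real $p$,
$$L'(p)\le u_n+2a_n+3L(p)/u_n.\tag{5}$$
This is trivial for $p\le0$, and for $p\ge u_n$ it follows from $pL'\le3L$. For $0\le p\le u_n$, the terms of the series other than the $n$-th total at most
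$$\sum_{j<n}u_j+u_n^2\sum_{j>n}j^4/a_j=o(a_n),$$
while $p\le a_n+L(p)/u_n$. This proves (5).

*The value is finite.* The process $X=W$ has cost $0$. The lower bound on $L$ gives $H(v_n)\le\frac32n^4a_n^2$, so $\mathbb EH(V)<\infty$. For any competitor,
$$VX_0+\int_0^1L(\beta_t)\,dt\ge V(X_1-W_1)-H(V).$$
Since $V\in L^{3/2}$ and $X_1,W_1$ are standard Gaussians, Hölder's inequality gives a uniform lower bound on the cost.

*The value is not attained.* Suppose that $\rho$ is optimal. Then $C(\rho,\nu)<\infty$, so $\rho\in\mathcal P_1$ and there is an optimal control $(U,W)$ from $\rho$ to $\nu$. The coupling in (M) attains $\underline W(\mu,\rho)$. Draw $V$ from this coupling given $X_0$, using independent randomness.

Replace $U_t$ by $U_t-s(1-t)1_{\{V=v_n\}}$. The result is a control with the same $X_1$, so its total cost is minimal at $s=0$. We may differentiate under the expectation, because $|L'(p+s)|\le K(1+L(p))$ for $|s|\le1$. This gives
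$$v_n=\mathbb E\Big[\int_0^1L'(\dot U_t)\,dt\ \Big|\ V=v_n\Big].$$
By (5), $\mathbb E[A\mid V=v_n]\ge\frac13(n^2-2)n^4a_n^2$ for large $n$. Hence
$$\mathbb E\big[A1_{\{V=v_n\}}\big]\ge\tfrac\kappa3(1-2n^{-2}).$$
Summing over $n$ gives $C(\rho,\nu)=\infty$, a contradiction. ∎

The same argument with $W=0$, using constant paths for the upper bound, disproves attainment under first moments in the deterministic Theorem 1 of [BG].

**Remark.** If also $L\le K(1+|p|^2)$, attainment does hold for all $\mu,\nu\in\mathcal P_1$. By (c) we may assume $\mu\notin\mathcal P_2$ and $B<\infty$. Choose a square-integrable $\xi=\lambda(V)V$, with $\lambda\ge0$, such that $\mathbb E\langle V,\xi\rangle=\infty$. Take a control of finite action that ends at $\nu$ and is independent of $V$, and subtract $(1-t/T)\xi$ from $U_t$. The action stays finite and the total cost is $-\infty$.

## 5. The deterministic formulas

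This section is not needed for Theorem 1. It shows that the same proof gives the deterministic interpolation and duality formulas of [BG].

### Minimization

Let $c:\mathbb R^d\times\mathbb R^d\to[0,\infty]$ be lsc and not identically infinite. Put $\mathcal C(Y,Z)=\mathbb Ec(Y,Z)$, let $C$ be the associated transport cost, and define $B$ by the middle expression in (3). Then $\Psi_g(y)=\sup_x\{g(x)-c(y,x)\}$, and (P1) and (P3) are immediate.

The case treated in [BG] is the least action $c_T(y,x)$ of a curve from $y$ to $x$. As in their proofs, we take the coercivity $|p|^\delta\le K(1+L)$ in their hypothesis (A0) to be uniform in $(t,x)$. We also take $c_T$ to be lsc, which their use of Kantorovich duality presupposes. Jensen's inequality gives (P2). Section 3 then gives (a), (b), and (c) for $\mu\in\mathcal P_q$.

In [BG] the deterministic cost is defined through
$$b(v,x)=\inf_y\{\langle v,y\rangle+c(y,x)\}.$$
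We check that the two definitions agree:
$$B(\mu,\nu)=\inf\{\mathbb Eb(V,Z):V\sim\mu,\ Z\sim\nu\}.\tag{6}$$
From now on $\mu,\nu\in\mathcal P_1$. In place of (P2) we need only the weaker condition
$$c(y,x)\ge r|y|-K_r(1+|x|)\qquad\text{for every }r\ge0.\tag{7}$$
Under (7), the infimum defining $b$ has a Borel minimizer $y(v,x)$ [RWe, Theorem 14.37]. The inequality $\ge$ in (6) is clear.

*Compactly supported $\mu$.* For $v\in\operatorname{supp}\mu$, (7) gives
$$\langle v,y\rangle+c(y,x)\ge\tfrac12c(y,x)+|y|-K(1+|x|).$$
Hence $Y=y(V,Z)$ and $c(Y,Z)$ are integrable whenever $\mathbb Eb(V,Z)<\infty$. This proves (6). The same bound shows that, for large $R$, each $J_h$ is the integral of an lsc function that is at least $|y|+|x|-K$. So $J_h$ has compact sublevel sets. Thus (b) holds under (7) alone, and minimizing $J_0$ over triples with $Z\sim\nu$ gives attainment.

*General $\mu$.* Assume that the interpolation problem is not void, meaning that $C(\rho,\nu)<\infty$ for some $\rho$. Equivalently,
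$$\int b(0,x)\,d\nu(x)<\infty.\tag{8}$$
Take a coupling with $\mathbb Eb(V,Z)^+<\infty$. Put $Y=y(V,Z)$ and $Y^0=y(0,Z)$. By (7) and (8), $Y^0$ and $c(Y^0,Z)$ are integrable.

Let $E_n$ be the intersection of $\{|V|+|Y|+c(Y,Z)\le n\}$ with a fixed independent event of probability $1-\varepsilon$. Keep the triple on $E_n$. Off $E_n$, replace $Y$ by $Y^0$ and redraw $V$ independently from its conditional law given $E_n^c$. The marginals $\mu,\nu$ are unchanged, and as $n\to\infty$ the cost tends to
$$(1-\varepsilon)\,\mathbb Eb(V,Z)+\varepsilon\big(\langle\mathbb EV,\mathbb EY^0\rangle+\mathbb Ec(Y^0,Z)\big).$$
Letting $\varepsilon\to0$ proves (6).

The forward formula and the concave potential come directly from (M). Write $\Phi_k(x)=\inf_y\{k(y)+c(y,x)\}$.

**Proposition 5.** Assume (7) and (8), and let $b$ be finite and continuous, as it is when $c$ is. Then
$$B(\mu,\nu)=\max_f\Big\{\int f\,d\mu+\int\Phi_{f_*}\,d\nu\Big\},$$
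where $f:\mathbb R^d\to[-\infty,\infty)$ is usc, concave and not identically $-\infty$. If $B$ is finite and $f,\rho$ are optimal, the concave function $f_*$ is an initial Kantorovich potential for $C(\rho,\nu)$.

*Proof.* Put $g=\Phi_{f_*}=\inf_v\{b(v,\cdot)-f(v)\}$. The function $f$ lies below an affine function. If $f(v_0)$ is finite, then
$$g(x)\le\langle v_0,y(0,x)\rangle+b(0,x)-f(v_0),$$
which is $\nu$-integrable. So both integrals are defined, and their sum is at most $B$ by (6). The function $f=\varphi$ from (M) is an infimum of affine functions and gives equality.

For the last claim, integrate $f(v)+f_*(y)\le\langle v,y\rangle$ and $g(x)-f_*(y)\le c(y,x)$. These bounds show that $f_*$ is $\rho$-integrable and that
$$\int f\,d\mu+\int f_*\,d\rho\le\underline W(\mu,\rho),\qquad \int g\,d\nu-\int f_*\,d\rho\le C(\rho,\nu).$$
The sum of these inequalities is an equality, so each is an equality. ∎

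Condition (8) is automatic here when $\nu$ has compact support, the case of [BG, Theorem 2(2)]. The printed requirement that $f$ be Lipschitz must be dropped. It forces $f_*=-\infty$ outside a ball, and hence $\Phi_{f_*}\equiv-\infty$ when $c$ is finite.

### Maximization

Let $L$ satisfy the joint convexity and growth hypotheses (B1)–(B3) of [BG]. Let $b_T$ be its ballistic cost and $\tilde c_T$ the fixed-end cost of the dual Lagrangian. As in [BG], we use the pointwise Bolza duality of Rockafellar and Wolenski [RWo]: $\tilde c_T$ is lsc, $b_T$ is finite, continuous and concave in $v$, and
$$-b_T(v,x)=\inf_w\{\langle-x,w\rangle+\tilde c_T(v,w)\}.$$
Thus $-b_T$ is itself a ballistic cost, with momentum $-x$ and with $c(w,v)=\tilde c_T(v,w)$.

To check (7), evaluate $\tilde c_T(v,w)\ge\langle w,x\rangle-b_T(v,x)$ at the points $x=\pm r\sqrt d\,e_i$, and bound each $b_T(\cdot,x)$ above by an affine function. Adding $K_0(1+|v|)$ makes $c$ nonnegative and shifts all the formulas by the same constant.

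Let $\mu\in\mathcal P_1$ and let $\nu$ have compact support. Write $\overline B$ and $\overline W$ for the maximal transport costs of $b_T$ and of the inner product, and $\tilde C$ for the minimal transport cost of $\tilde c_T$. The compact-support case above, with signs reversed, gives
$$\overline B(\mu,\nu)=\max_\rho\{\overline W(\nu,\rho)-\tilde C(\mu,\rho)\}
=\inf_{g\text{ Lipschitz}}\Big\{\int g\,d\mu+\int(\tilde\Phi_g)^*\,d\nu\Big\}.$$
Here $\tilde\Phi_g(w)=\inf_v\{g(v)+\tilde c_T(v,w)\}$, and $^*$ is the convex conjugate. When $\overline B$ is finite, Proposition 5 also gives
$$\overline B(\mu,\nu)=\min_{h}\Big\{\int h\,d\nu+\int\sup_w\{h^*(w)-\tilde c_T(v,w)\}\,d\mu(v)\Big\}$$
over proper lsc convex $h$. For optimal $h$ and $\rho$, the convex function $h^*$ is a final Kantorovich potential for $\tilde C(\mu,\rho)$. These are the formulas of [BG, Theorem 7(1)–(2)], without absolute continuity of $\nu$. As before, $h$ is not required to be Lipschitz.

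We do not revisit the descriptions of optimal maps by Hamiltonian flows. Nor do we treat the stochastic maximization theorem [BG, Theorem 9], whose printed hypotheses cannot be met. They require $L(\cdot,0)$ to be bounded and $L^*$ to be finite, whereas the first condition gives $L^*(\xi,v)\ge\sup_y\{\langle\xi,y\rangle-L(y,0)\}=\infty$ for $\xi\ne0$.
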